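\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hilb}{{\sf Hilb}}
\renewcommand{\Vec}{{\sf Vec}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
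\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}

\begin{document}
\title{A short proof of the bicommutant theorem\\ in rigid C*-tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bicommutant theorem of Jones and Penneys for operator algebras in a rigid C*-tensor category $\cC$.
By Frobenius reciprocity, their commutant consists of the intertwiners between certain ordinary Hilbert space representations, and von Neumann's cyclic subspace argument then applies directly.

The same use of Frobenius reciprocity reduces their Gelfand--Naimark and Stinespring theorems to the ordinary Stinespring construction.
\end{abstract}

\tableofcontents

\section{Introduction}

Three classical theorems connect abstract operator algebras with operators on Hilbert space: the bicommutant theorem of von Neumann \cite{vN30}, the embedding theorem of Gelfand and Naimark \cite{GN43}, and the dilation theorem of Stinespring \cite{Sti55}.

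Motivated by subfactors and quantum groups, Jones and Penneys \cite{JP17} extended all three to algebras internal to a rigid C*-tensor category $\cC$.
In their theory, a Hilbert space is replaced by an object $\bfH$ of the category $\Hilb(\cC)$ of dagger functors $\cC^{\op}\to\Hilb$.
An algebra is replaced by an algebra object $\bfA$ in the category $\Vec(\cC)$ of linear functors $\cC^{\op}\to\Vec$, which is studied through its category $\cM_\bfA$ of free modules.

Our main purpose is to give a direct proof of their bicommutant theorem, Theorem \ref{thm:C} below.
The method also shortens the proofs of the other two theorems, so we include them.

\subsection{Operator algebras and their representations}

The following three statements are those of \cite[\S1.2]{JP17}.
The terms in them are recalled in Sections \ref{sec:Background} and \ref{sec:Commutants}.

\begin{thmalpha}[Gelfand--Naimark]
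\label{thm:A}
Every \emph{C*}-algebra object $\bfA\in\Vec(\cC)$ admits a faithful $*$-algebra natural transformation $\bfA\Rightarrow\bfB(\bfH)$ for some $\bfH\in\Hilb(\cC)$.
\end{thmalpha}

\begin{thmalpha}[Stinespring dilation]
\label{thm:B}
Let $\bfA$ be a \emph{C*}-algebra object.
Every unital completely positive map $\theta:\bfA\Rightarrow\bfB(\bfH)$ factors as $\Ad(v)\circ\pi$, where $v:\bfH\to\bfK$ is an isometry in $\Hilb(\cC)$ and $\pi:\bfA\Rightarrow\bfB(\bfK)$ is a $*$-algebra natural transformation.
\end{thmalpha}

\begin{thmalpha}[von Neumann bicommutant]
\label{thm:C}
Let $\bfH\in\Hilb(\cC)$.
\begin{enumerate}[(1)]
\item
For every cyclic left $\cC$-module dagger subcategory $\cM\subset\Hilb(\cC)$ with basepoint $\bfH$, and all $a,b\in\cC$, the space $\cM''(a,b)$ is the weak* closure of $\cM(a,b)$.
\item
If $\bfM$ is a \emph{W*}-algebra object, every faithful normal $*$-algebra natural transformation $\pi:\bfM\Rightarrow\bfB(\bfH)$ is an isomorphism of $\bfM$ onto $\bfM''$.
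\end{enumerate}
\end{thmalpha}

\subsection{Reduction to ordinary Hilbert spaces}

An object $\bfX\in\Hilb(\cC)$ can be recovered from the Hilbert spaces $\Hom(1,a\otimes\bfX)$, viewed as a functor of $a\in\cC$ (Lemma \ref{lem:Frobenius}).
In this picture, tensoring $\bfX$ on the left only shifts the variable $a$.

Now take $\cM$ as in Theorem \ref{thm:C}.
For each $c\in\cC$, it has an ordinary representation $\bfF_c$ on the Hilbert spaces $\Hom(1,a\otimes\bfH\otimes c)$.
Since $\cM$ contains the morphisms of $\cC$, an intertwiner $\bfF_c\Rightarrow\bfF_d$ comes from a morphism $\bfH\otimes c\to\bfH\otimes d$.
Since $\cM$ is invariant under the shift, this morphism lies in $\cM'$.
Thus $\cM''$ commutes with the projections onto cyclic subspaces, which is all that von Neumann's argument requires.

The whole proof of Theorem \ref{thm:C}(1) is in Sections \ref{sec:HilbC}, \ref{sec:Commutants} and \ref{sec:Bicommutant}, which can be read on their own.

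\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:C} that we know is in \cite[\S\S5.1--5.3]{JP17}.
It first computes the commutant of $\bfB(\bfH)$, through four claims about creation operators.
It then builds the linking von Neumann algebra of a bimodule category and compares relative commutants inside it; we comment on this last step in Remark \ref{rem:Lattice}.
None of these steps is needed here, and the commutant of $\bfB(\bfH)$ becomes a corollary.
For Theorems \ref{thm:A} and \ref{thm:B}, we avoid the conditional expectations, diagrammatic estimates and $6j$ symbols of \cite[\S\S4.1--4.4]{JP17}.
We use the definitions of \cite{JP17}, and prove the lemmas we need.

The individual tools are well known.
The cyclic subspace argument is von Neumann's \cite{vN30}, and the double commutant theorem for categories of Hilbert spaces is due to Ghez, Lima and Roberts \cite[Thm.~4.2]{GLR85}.
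They also showed that every C*-category has a faithful representation \cite[Prop.~1.14]{GLR85}.
Lemma \ref{lem:Dilation} is Stinespring's construction with several objects, for which see \cite{GU23}.
Lemma \ref{lem:Promote} is a form of coinduction.
Similar exchanges of a map into a large algebra for a less equivariant map into $B(H)$ occur in the work of Habbestad, Hataishi and Neshveyev \cite{HHN21}, and in that of Hataishi and Yamashita \cite{HY22}, who prove an Arveson extension theorem for $\bfB(\bfH)$.
Modules over operator algebra objects have recently been developed further by Sherman \cite{She26}.
Our contribution is the reduction described above, and in particular Lemma \ref{lem:Intertwiners}.

\section{Background}
\label{sec:Background}

\begin{nota}
Throughout, $\cC$ is a rigid C*-tensor category with simple unit $1$, finite direct sums, and subobjects.
As in \cite{JP17}, its simple objects have a set $\Irr(\cC)$ of representatives, so we may take $\cC$ to be small.
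Functors are linear, inner products are linear on the right, and associators and unitors are suppressed.
A natural transformation is \emph{bounded} if the norms of its components are uniformly bounded.
\end{nota}

In a C*-category, $f^*f$ is a positive element of a C*-algebra and $\|f\|^2=\|f^*f\|$.
Hence dagger functors between C*-categories are contractive, and faithful ones are isometric.

We fix standard solutions $\ev_a:\overline a\otimes a\to1$ and $\coev_a:1\to a\otimes\overline a$ of the zig-zag equations, and recall two facts about them \cite{LR97}, \cite[\S2.2]{NT13}.
First, the categorical traces of $\psi\in\cC(a,a)$ and $\phi\in\cC(\overline a,\overline a)$ are
\begin{equation}
\label{eq:Trace}
\Tr(\psi)=\coev_a^*(\psi\otimes\id_{\overline a})\coev_a,
\qquad
\Tr(\phi)=\coev_a^*(\id_a\otimes\phi)\coev_a.
\end{equation}
Second, $a\mapsto\overline a$, $\psi\mapsto\psi^\vee$ is a dagger equivalence $\cC\to\cC^{\op}$.
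Here the dual $\psi^\vee:\overline b\to\overline a$ of $\psi:a\to b$ is determined by
$(\psi\otimes\id_{\overline a})\coev_a=(\id_b\otimes\psi^\vee)\coev_b$.

\subsection{The category \texorpdfstring{$\Hilb(\cC)$}{Hilb(C)}}
\label{sec:HilbC}

The objects of $\Hilb(\cC)$ are dagger functors $\cC^{\op}\to\Hilb$, and $\Hom(\bfX,\bfY)$ is the space of bounded natural transformations.
This is a C*-tensor category, and it contains $\cC$ as a full tensor subcategory \cite[\S2]{NY16}, \cite[\S2.6]{JP17}.
The inclusion identifies $c$ with $\cC(\,\cdot\,,c)$, with inner products $\Tr(\phi^*\psi)$.
We will not need the formula for the tensor product.

A vector $\xi\in\bfX(c)$ gives the natural transformation $\psi\mapsto\bfX(\psi)\xi$, which is bounded because $\|\psi\|^2\le\Tr(\psi^*\psi)$.
So the Yoneda lemma identifies $\bfX(c)$ with $\Hom(c,\bfX)$, and evaluating at $\id_c$ shows that $\langle\eta|\xi\rangle=\Tr(\eta^*\xi)$.
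In particular, $\Hom(1,\bfX)$ is a Hilbert space with $\langle\eta|\xi\rangle=\eta^*\xi$.

\begin{defn}
For $\bfX\in\Hilb(\cC)$, define a dagger functor $\bfX[\,\cdot\,]:\cC\to\Hilb$ by
\[
\bfX[a]=\Hom(1,a\otimes\bfX),
\qquad
\bfX[\psi]\xi=(\psi\otimes\id_\bfX)\xi.
\]
For $f:\bfX\to\bfY$, define $f[a]:\bfX[a]\to\bfY[a]$ by $f[a]\xi=(\id_a\otimes f)\xi$.
\end{defn}

The map $f\mapsto f[a]$ respects composition and adjoints, and the left $\cC$-action becomes a shift:
\begin{equation}
\label{eq:Shift}
(b\otimes\bfX)[a]=\bfX[a\otimes b],
\qquad
(\id_b\otimes f)[a]=f[a\otimes b].
\end{equation}

\begin{lem}
\label{lem:Frobenius}
The map $f\mapsto(f[a])_{a\in\cC}$ is a bijection from $\Hom(\bfX,\bfY)$ onto the bounded natural transformations $\bfX[\,\cdot\,]\Rightarrow\bfY[\,\cdot\,]$.
Every dagger functor $\cC\to\Hilb$ is unitarily isomorphic to some $\bfX[\,\cdot\,]$.
\end{lem}

\begin{proof}
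The map $\bfX(\overline a)\to\bfX[a]$, $\xi\mapsto(\id_a\otimes\xi)\coev_a$, is bijective by the zig-zag equations and isometric by \eqref{eq:Trace}.
It is natural in $\bfX$, and it carries $\bfX(\psi^\vee)$ to $\bfX[\psi]$.
So up to a natural unitary, $\bfX\mapsto\bfX[\,\cdot\,]$ is precomposition with the dagger equivalence $\cC\to\cC^{\op}$.
Both claims follow.
\end{proof}

By semisimplicity, $\Hom(\bfX,\bfY)$ is the $\ell^\infty$-product of the spaces $B(\bfX(s),\bfY(s))$ over $s\in\Irr(\cC)$.
Its weak* topology comes from the $\ell^1$-sum of the spaces of trace class operators.

\begin{lem}
\label{lem:Functionals}
The weak* continuous functionals on $\Hom(\bfX,\bfY)$ are exactly those of the form
\[
\omega(f)=\sum_{n=1}^\infty\eta_n^*(f\otimes\id_{c_n})\xi_n,
\]
where $c_n\in\cC$, and $\xi_n\in\Hom(1,\bfX\otimes c_n)$ and $\eta_n\in\Hom(1,\bfY\otimes c_n)$ are square summable sequences.
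Consequently, $f\mapsto g(f\otimes\id_c)h$ is weak* continuous for fixed $c\in\cC$ and fixed morphisms $g,h$.
\end{lem}

\begin{proof}
Expanding trace class operators in rank one operators, the weak* continuous functionals are the sums $\sum_n\langle\eta_n|f\xi_n\rangle$ with $\xi_n\in\bfX(s_n)$ and $\eta_n\in\bfY(s_n)$ square summable.
Here we may allow arbitrary $s_n\in\cC$, as each is a finite orthogonal sum of simple objects.
As before, $\xi\mapsto(\xi\otimes\id_{\overline s})\coev_s$ is a unitary $\bfX(s)\to\Hom(1,\bfX\otimes\overline s)$ which is natural in $\bfX$.
Every object of $\cC$ is unitarily isomorphic to some $\overline s$, so the first claim follows.
For the second, composing a functional of the displayed form with $f\mapsto g(f\otimes\id_c)h$ gives another one, with $c\otimes c_n$ in place of $c_n$.
\end{proof}

\subsection{Algebra objects and module categories}

We recall the definitions of \cite[\S3 and \S4.4]{JP17} in the form that we use.
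A $*$-algebra object $\bfA\in\Vec(\cC)$ comes with the left $\cC$-module dagger category $\cM_\bfA$ of its free modules $a\otimes\bfA$.
We label these by $a\in\cC$, and write $\psi$ for $\psi\otimes\id_\bfA$.
Then $\bfA(a)=\cM_\bfA(a,1)$, and the unit of $\bfA$ is $\id_1$.
For $f\in\bfA(a)$ and $g\in\bfA(b)$, the action on morphisms, the product and the $*$-structure read
\begin{equation}
\label{eq:Structure}
\bfA(\psi)f=f\psi,
\qquad
\mu(f\otimes g)=f(\id_a\otimes g),
\qquad
j(f)=\ev_a(\id_{\overline a}\otimes f^*).
\end{equation}
One calls $\bfA$ a C*- or W*-\emph{algebra object} if $\cM_\bfA$ is a C*- or W*-category.
A W*-category is a C*-category whose morphism spaces are dual Banach spaces.

For $\bfH\in\Hilb(\cC)$, let $\cM_\bfH$ be the module category with $\cM_\bfH(a,b)=\Hom(a\otimes\bfH,b\otimes\bfH)$.
The algebra object $\bfB(\bfH)$ is defined by $\bfB(\bfH)(a)=\cM_\bfH(a,1)$ and \eqref{eq:Structure}, where $\psi$ now stands for $\psi\otimes\id_\bfH$.
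For $v:\bfH\to\bfK$, the map $\Ad(v):\bfB(\bfK)\Rightarrow\bfB(\bfH)$ sends $f\in\bfB(\bfK)(a)$ to $v^*f(\id_a\otimes v)$.

In either module category, the zig-zag equations show that $f\mapsto f^\flat=\ev_b(\id_{\overline b}\otimes f)$ is a bijection from morphisms $a\to b$ to morphisms $\overline b\otimes a\to1$.
A natural transformation $\theta:\bfA\Rightarrow\bfB(\bfH)$ therefore defines linear maps
\[
\check\theta:\cM_\bfA(a,b)\to\cM_\bfH(a,b),
\qquad
\check\theta(f)^\flat=\theta(f^\flat).
\]
It is \emph{unital completely positive} if it preserves $j$ and the unit, and $\check\theta$ is positive on every $\cM_\bfA(a,a)$.
It is a $*$-\emph{algebra natural transformation} if it preserves $j$, the unit and $\mu$.
These are the data from which $\cM_\bfA$ is built, so $\check\theta$ is then a module dagger functor, and $\theta$ is called \emph{faithful} if $\check\theta$ is.
For a W*-algebra object, $\theta$ is \emph{normal} if its components are weak* continuous.

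The next lemma is needed only for Theorem \ref{thm:B}.
It says that $\check\theta$ is a multiplier in the sense of \cite[\S4.4]{JP17}.

\begin{lem}
\label{lem:Multiplier}
Let $\theta:\bfA\Rightarrow\bfB(\bfH)$ be a natural transformation.
Then $\check\theta=\theta$ on $\cM_\bfA(a,1)$, and
\[
\check\theta\big(\phi(\id_d\otimes f)\psi\big)=\phi\big(\id_d\otimes\check\theta(f)\big)\psi
\]
for $f\in\cM_\bfA(a,b)$, $\psi\in\cC(a',d\otimes a)$ and $\phi\in\cC(d\otimes b,c)$.
In particular, if $\theta$ is unital, then $\check\theta(\psi)=\psi\otimes\id_\bfH$ for every morphism $\psi$ of $\cC$.
\end{lem}

\begin{proof}
Any $\alpha\in\cC(e\otimes b,1)$ equals $\ev_b(\beta\otimes\id_b)$ for some $\beta\in\cC(e,\overline b)$, and then $\alpha(\id_e\otimes f)=f^\flat(\beta\otimes\id_a)$.
By naturality of $\theta$,
\[
\theta\big(\alpha(\id_e\otimes f)\big)=\check\theta(f)^\flat(\beta\otimes\id_a)=\alpha\big(\id_e\otimes\check\theta(f)\big).
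\]
The first claim is the case $b=e=1$, $\alpha=\id_1$.
For the second, take $e=\overline c\otimes d$ and $\alpha=\ev_c(\id_{\overline c}\otimes\phi)$, and precompose with $\id_{\overline c}\otimes\psi$.
By naturality again, the result is the required identity with $\flat$ applied to both sides.
The last claim is the case $f=\id_1$, $\phi=\id_d$.
\end{proof}

\section{C*-algebra objects in \texorpdfstring{$\Vec(\cC)$}{Vec(C)}}

In this section, $\bfA$ is a C*-algebra object.

\subsection{Representations of the module category}

We first turn an ordinary representation of $\cM_\bfA$ into a representation of $\bfA$.

\begin{lem}
\label{lem:Promote}
Let $\bfF:\cM_\bfA\to\Hilb$ be a dagger functor.
Use Lemma \ref{lem:Frobenius} to identify its restriction to $\cC$ with $\bfK[\,\cdot\,]$ for some $\bfK\in\Hilb(\cC)$.
Then there is a $*$-algebra natural transformation $\pi:\bfA\Rightarrow\bfB(\bfK)$ such that $\pi(f)[d]=\bfF(\id_d\otimes f)$ for all $f\in\bfA(a)$ and $d\in\cC$.
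\end{lem}

\begin{proof}
For $f\in\cM_\bfA(a,b)$, the operators $\bfF(\id_d\otimes f):(a\otimes\bfK)[d]\to(b\otimes\bfK)[d]$ have norm at most $\|f\|$, and they are natural in $d$ by the interchange law.
By Lemma \ref{lem:Frobenius}, they are the components $\Pi(f)[d]$ of a unique $\Pi(f)\in\cM_\bfK(a,b)$.
Comparing components with the help of \eqref{eq:Shift} shows that $\Pi$ is a dagger functor, that $\Pi(\psi)=\psi\otimes\id_\bfK$ for $\psi$ in $\cC$, and that $\Pi(\id_c\otimes f)=\id_c\otimes\Pi(f)$.
Its restriction $\pi$ to the spaces $\cM_\bfA(a,1)$ therefore preserves the unit and the operations \eqref{eq:Structure}.
\end{proof}

Ordinary representations are supplied by Stinespring's construction.

\begin{lem}
\label{lem:Dilation}
Let $(H_a)_{a\in\cC}$ be Hilbert spaces, and let $T:\cM_\bfA(a,b)\to B(H_a,H_b)$ be linear maps such that
\begin{equation}
\label{eq:Positivity}
\sum_{i,k}\langle\xi_i|T(f_i^*f_k)\xi_k\rangle\ge0
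\end{equation}
for every $d\in\cC$ and all finite families $f_i\in\cM_\bfA(a_i,d)$, $\xi_i\in H_{a_i}$.
Then there are a dagger functor $\bfF:\cM_\bfA\to\Hilb$ and bounded operators $v_a:H_a\to\bfF(a)$ with $T(f)=v_b^*\bfF(f)v_a$ for all $f\in\cM_\bfA(a,b)$.
\end{lem}

\begin{proof}
Let $\bfF(d)$ be the separated completion of the vector space $\bigoplus_a\cM_\bfA(a,d)\odot H_a$ for the positive form
$\langle f'\odot\xi'|f\odot\xi\rangle=\langle\xi'|T(f'^*f)\xi\rangle$,
where $\odot$ is the algebraic tensor product.
Let $g\in\cM_\bfA(d,e)$ act by $f\odot\xi\mapsto gf\odot\xi$.
Writing $\|g\|^2\id_d-g^*g=h^*h$ gives $\|g\zeta\|^2+\|h\zeta\|^2=\|g\|^2\|\zeta\|^2$ for all $\zeta$.
So the action extends to the completions, and the formula for the form shows that it is a dagger functor.
Put $v_a\xi=\id_a\odot\,\xi$.
Then $\langle v_b\eta|\bfF(f)v_a\xi\rangle=\langle\eta|T(f)\xi\rangle$, and the case $f=\id_a$ shows that $v_a$ is bounded.
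\end{proof}

\subsection{The Gelfand--Naimark theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $T$ be a faithful representation on each C*-algebra $\cM_\bfA(a,a)$, and zero on $\cM_\bfA(a,b)$ for $a\ne b$.
It is enough to check \eqref{eq:Positivity} when $a_1=\dots=a_n=a$.
In that case the matrix $(f_i^*f_k)$ is positive, as it equals $f^*f$ for the row $f=(f_1,\dots,f_n):a^{\oplus n}\to d$.
The functor $\bfF$ of Lemma \ref{lem:Dilation} is faithful, since $\bfF(f)=0$ forces $T(f^*f)=0$.
Lemma \ref{lem:Promote} gives $\pi$ with $\pi(f)[1]=\bfF(f)$.
Thus all components of $\pi$ are injective, and $\check\pi$ is faithful.
\end{proof}

\subsection{Stinespring dilation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $H_a=\bfH[a]$ and $T(f)\xi=\check\theta(f)\xi$.
Given $f_i$ and $\xi_i$ as in \eqref{eq:Positivity}, let $w_i:a_i\to\bigoplus_ka_k$ be the inclusions in $\cC$.
Set $f=\sum_if_iw_i^*$ and $\xi=\sum_i\bfH[w_i]\xi_i$.
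Then $f_i^*f_k=w_i^*f^*fw_k$, so by Lemma \ref{lem:Multiplier} the sum in \eqref{eq:Positivity} is $\xi^*\check\theta(f^*f)\xi\ge0$.
Lemmas \ref{lem:Dilation} and \ref{lem:Promote} now provide $\bfF$, $\bfK$, $\pi$ and operators $v_a:\bfH[a]\to\bfK[a]$.

Since $\theta$ is unital, $v_b^*\bfK[\psi]v_a=T(\psi)=\bfH[\psi]$ for $\psi\in\cC(a,b)$.
In particular each $v_a$ is an isometry.
Moreover $z=\bfK[\psi]v_a-v_b\bfH[\psi]$ is zero, because expanding $z^*z$ gives $\bfH[\psi^*\psi]$ four times, twice with each sign.
By Lemma \ref{lem:Frobenius}, there is an isometry $v:\bfH\to\bfK$ with $v[a]=v_a$.
For $f\in\bfA(a)$ and $d\in\cC$, equation \eqref{eq:Shift} and Lemma \ref{lem:Multiplier} give
\[
\big(v^*\pi(f)(\id_a\otimes v)\big)[d]
=v_d^*\,\bfF(\id_d\otimes f)\,v_{d\otimes a}
=T(\id_d\otimes f)
=\theta(f)[d].
\]
Hence $\Ad(v)\circ\pi=\theta$ by Lemma \ref{lem:Frobenius}.
\end{proof}

\section{W*-algebra objects in \texorpdfstring{$\Vec(\cC)$}{Vec(C)}}

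We now fix $\bfH\in\Hilb(\cC)$, and recall that $\cM_\bfH(a,b)=\Hom(a\otimes\bfH,b\otimes\bfH)$.

\subsection{Commutants as intertwiners}
\label{sec:Commutants}

\begin{defn}[{\cite[\S1.2]{JP17}}]
A \emph{cyclic left $\cC$-module dagger subcategory} $\cM\subset\Hilb(\cC)$ with basepoint $\bfH$ is a family of linear subspaces $\cM(a,b)\subset\cM_\bfH(a,b)$ which contains the identities and is closed under composition, adjoints, and $g\mapsto\psi\otimes g$ for morphisms $\psi$ of $\cC$.
It need not be closed in any topology.

Morphisms $g:a\otimes\bfH\to b\otimes\bfH$ and $f:\bfH\otimes c\to\bfH\otimes d$ are said to \emph{commute} if
\begin{equation}
\label{eq:Commute}
(\id_b\otimes f)(g\otimes\id_c)=(g\otimes\id_d)(\id_a\otimes f).
\end{equation}
We write $\cM'(c,d)$ for the space of all such $f$ which commute with every morphism of $\cM$, and $\cM''(a,b)$ for the space of all such $g$ which commute with every morphism of $\cM'$.
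\end{defn}

Fix such an $\cM$.
For $c\in\cC$, define a dagger functor $\bfF_c:\cM_\bfH\to\Hilb$ by
\[
\bfF_c(a)=\Hom(1,a\otimes\bfH\otimes c)=(\bfH\otimes c)[a],
\qquad
\bfF_c(g)\xi=(g\otimes\id_c)\xi.
\]

\begin{lem}
\label{lem:Intertwiners}
Let $t_a:\bfF_c(a)\to\bfF_d(a)$, $a\in\cC$, be uniformly bounded operators.
If the equation $t_b\bfF_c(g)=\bfF_d(g)t_a$ holds for all morphisms $g:a\to b$ of $\cM$, then it holds for all morphisms of $\cM''$.
\end{lem}

\begin{proof}
Taking $g=\psi\otimes\id_\bfH$ shows that $t$ is a natural transformation $(\bfH\otimes c)[\,\cdot\,]\Rightarrow(\bfH\otimes d)[\,\cdot\,]$.
By Lemma \ref{lem:Frobenius}, $t_a=f[a]$ for some $f:\bfH\otimes c\to\bfH\otimes d$.
For any $g\in\cM_\bfH(a,b)$ and $e\in\cC$, equation \eqref{eq:Shift} gives
\begin{align*}
\big((\id_b\otimes f)(g\otimes\id_c)\big)[e]&=t_{e\otimes b}\,\bfF_c(\id_e\otimes g),\\
\big((g\otimes\id_d)(\id_a\otimes f)\big)[e]&=\bfF_d(\id_e\otimes g)\,t_{e\otimes a}.
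\end{align*}
If $g$ is in $\cM$, then so is $\id_e\otimes g$, and the right hand sides agree for every $e$.
By Lemma \ref{lem:Frobenius}, $f$ commutes with $g$.
Thus $f\in\cM'(c,d)$.
If now $g$ is in $\cM''$, the left hand sides agree, and the case $e=1$ is the claim.
\end{proof}

\subsection{The bicommutant theorem}
\label{sec:Bicommutant}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
The space $\cM''(a,b)$ contains $\cM(a,b)$.
It is weak* closed, since both sides of \eqref{eq:Commute} are weak* continuous in $g$ by Lemma \ref{lem:Functionals}.
By the Hahn--Banach theorem, it remains to show that a weak* continuous functional $\omega$ on $\cM_\bfH(a,b)$ which vanishes on $\cM(a,b)$ also vanishes on every $x\in\cM''(a,b)$.

By Lemma \ref{lem:Functionals}, there are a direct sum $\bfF=\bigoplus_n\bfF_{c_n}$ and vectors $\xi\in\bfF(a)$, $\eta\in\bfF(b)$ such that $\omega(g)=\langle\eta|\bfF(g)\xi\rangle$.
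For $d\in\cC$, let $p_d$ be the projection of $\bfF(d)$ onto the closure of
\[
\{\bfF(g)\xi : g\in\cM(a,d)\}.
\]
Then $p_a\xi=\xi$ because $\cM$ contains the identities, and $p_b\eta=0$ because $\omega$ vanishes on $\cM(a,b)$.

For $g\in\cM(d,e)$, the operator $\bfF(g)$ maps the range of $p_d$ into that of $p_e$, and its adjoint $\bfF(g^*)$ maps the range of $p_e$ into that of $p_d$.
Hence $p_e\bfF(g)=\bfF(g)p_d$.
Since $\bfF(g)$ is diagonal, Lemma \ref{lem:Intertwiners} applies to each matrix entry $\bfF_{c_n}(\,\cdot\,)\to\bfF_{c_m}(\,\cdot\,)$ of $p$, and yields $p_b\bfF(x)=\bfF(x)p_a$.
Therefore
\[
\omega(x)=\langle\eta|\bfF(x)p_a\xi\rangle=\langle p_b\eta|\bfF(x)\xi\rangle=0.
\qedhere
\]
\end{proof}

The image of a cyclic $\cC$-module dagger functor into $\cM_\bfH$ is a subcategory of the above kind, so this also covers the formulation in \cite[\S5.3]{JP17}.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
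Let $\cN\subset\cM_\bfH$ be the image of $\check\pi$.
By definition, $\bfM''$ is the $*$-subalgebra object of $\bfB(\bfH)$ with $\bfM''(a)=\cN''(a,1)$.
The component $\pi_a:\bfM(a)\to\cM_\bfH(a,1)$ is isometric because $\check\pi$ is faithful, and weak* continuous because $\pi$ is normal.
So the unit ball of its range $\cN(a,1)$ is weak* compact, and $\cN(a,1)$ is weak* closed by the Krein--\v{S}mulian theorem.
By part (1), $\cN(a,1)=\bfM''(a)$.
Thus every $\pi_a$ is a bijection onto $\bfM''(a)$.
\end{proof}

\subsection{The commutant of \texorpdfstring{$\bfB(\bfH)$}{B(H)}}

Reversing the order of all tensor products in the proof gives Theorem \ref{thm:C}(1) for right module subcategories.
From it we recover the computation in \cite[\S5.1]{JP17} on which the original proof is based.

\begin{cor}
We have $\cM_\bfH'(c,d)=\id_\bfH\otimes\,\cC(c,d)$.
Hence $\bfB(\bfH)'$ is the trivial algebra object if $\bfH\ne0$.
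\end{cor}

\begin{proof}
The spaces $\cS(c,d)=\id_\bfH\otimes\,\cC(c,d)$ form a right module dagger subcategory, and $\cS'=\cM_\bfH$ by the interchange law.
They are finite dimensional, hence weak* closed, so $\cM_\bfH'=\cS''=\cS$.
If $\id_\bfH\otimes\psi=0$, then $\Tr(\psi^*\psi)\id_\bfH=0$ by \eqref{eq:Trace}.
So $\cS\cong\cC$ when $\bfH\ne0$.
\end{proof}

\begin{rem}
\label{rem:Lattice}
The final step of the proof in \cite[\S5.3]{JP17} uses an equality
\[
(M'\cap R)'\cap L=(M''\cap L)\vee(R'\cap L)
\]
for particular von Neumann algebras $L,R$ and a $*$-subalgebra $M\subset L$.
No justification is given in the arXiv version, and the equality does not hold for arbitrary such algebras.
In $M_3(\mathbb C)$, let $L$ be the diagonal matrices, $R=R'$ the circulant matrices, and $M$ the span of $1$ and $e_{11}$.
Then $M'\cap R=R'\cap L=\mathbb C1$, so the left side is $L$ and the right side is $M$.
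The proof above does not pass through any equality of this kind.
\end{rem}

\end{document}
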